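\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\tor}{\mathbb{T}^2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{An Elementary Proof of Polynomial Mixing for the Orthogonal Tents Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The orthogonal tents map is an area preserving, non-uniformly hyperbolic homeomorphism of the 2-torus, built from a horizontal and a vertical tent shear. Myers Hill, Sturman and Wilson showed that its correlations decay as $\mathcal{O}(1/n)$ for H\"older observables. We give a short, self-contained proof of this theorem. It uses no Young towers, Pesin theory or results on billiards, and does not require ergodicity to be shown first. The geometry reduces to a few iterates of a piecewise linear map with three branches, and the rate comes from a single recursive inequality.
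\end{abstract}

\section{Introduction}

The speed at which a map $\Phi$ mixes an invariant probability measure $\mu$ is usually measured by the \emph{correlation function}
\[ C_n(\varphi,\psi)=\int(\varphi\circ\Phi^n)\,\psi\d\mu-\int\varphi\d\mu\int\psi\d\mu \]
of two H\"older observables. For uniformly hyperbolic maps it is typically exponentially small. If orbits can linger near a set where hyperbolicity fails, one expects polynomial decay, and obtaining the right power of $n$ is harder.

The established approach to such bounds grew out of the study of billiards. One chooses a uniformly hyperbolic return map, shows that it is mixing \cite{KS86}, and checks an expansion condition \cite{Che99,CZ05,CZ09} which provides it with a Young tower \cite{You98}. The tail of this tower is then transferred to the original map \cite{Mar04}, where \cite{You99} applies. The transfer costs a power of $\log n$, which a further argument removes \cite{CZ08}. Linked twist maps were treated along these lines in \cite{SS14}.

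Our subject is a map of $\tor=\mathbb{R}^2/\mathbb{Z}^2$ preserving the Lebesgue measure $\mu$. Let $f(t)=2\,\mathrm{dist}(t,\mathbb{Z})$ be the tent function and put
\[ F(u,v)=(u+f(v),v),\qquad G(u,v)=(u,v+f(u)),\qquad H=G\circ F. \]
This is the \emph{orthogonal tents map} (OTM) of \cite{MSW22}. It has four periodic line segments, near which orbits are held up for arbitrarily long times, and slow mixing was observed numerically in \cite{CRWZ23}. Myers Hill, Sturman and Wilson \cite{MSW23} carried out the programme above for $H$ and obtained the following theorem. We write $\|\cdot\|_\alpha$ for the sum of the supremum norm and the $\alpha$-H\"older seminorm.

\begin{thm}\label{thm:main}
For every $\alpha\in(0,1]$ there is a constant $C$ such that the correlations of $H$ satisfy
\[ |C_n(\varphi,\psi)|\le C\,\|\varphi\|_\alpha\|\psi\|_\alpha\,n^{-1} \]
for all $\alpha$-H\"older observables $\varphi,\psi$ and all $n\ge1$.
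\end{thm}

The proof in \cite{MSW23}, the only one known to us, needs a case by case growth lemma, the Bernoulli property for both $H$ and a return map, and a numerical two-step expansion estimate, in addition to the general theorems just listed. The proof given here needs none of these. We transport $\psi$ for $n$ steps, average it over boxes of side $n^{-5}$, and let $a_n$ be the $L^1$ norm of the result. For $\psi$ of mean zero and $N$ a small multiple of $n$ we show that
\begin{equation}\label{eq:rec}
a_{n+N}\le(1-c)\,a_n+\mathcal{O}(1/n),
\end{equation}
where $c>0$ does not depend on the multiple. This gives $a_n=\mathcal{O}(1/n)$ directly. Since (\ref{eq:rec}) tolerates an error of order $1/n$, we may discard every orbit that is held up for a time comparable to $n$. The remaining orbits stretch by any prescribed power of $n$, and no more hyperbolicity than this is needed.

Several of the ideas have precedents. Averaging at a small scale and then bounding a kernel from below is the method of Liverani, Saussol and Vaienti \cite{LSV99} for intermittent interval maps, where it loses a logarithm. For tent shears of large amplitude, Elgindi, Liss and Mattingly \cite{ELM23} derive a lower bound of this type from intersections of long segments. Treating successive excursions as a random walk follows \cite{BG06,CZ08}, the count of short pieces in Proposition \ref{prop:growth} is a standard growth argument \cite{Che99,CZ05,SS14}, and Lemma \ref{lemma:smooth} is a quantitative form of Hopf's argument. The time reversal, the use of segments spanning a square, and the factor 7 between successive excursions all appear in \cite{MSW23}. No result of these papers is assumed.

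In section \ref{sec:normal} we put a square root of $H$ into a normal form, from which section \ref{sec:hyp} derives the hyperbolicity estimates. Section \ref{sec:growth} shows that short unstable segments grow to full size. We prove (\ref{eq:rec}) and Theorem \ref{thm:main} in section \ref{sec:decay} and close with some remarks in section \ref{sec:final}.

\section{A normal form for the OTM}\label{sec:normal}

Distances, norms $\|\xi\|$ of vectors and lengths $|W|$ of segments refer to the maximum norm unless stated otherwise. The constants $C$ and $C(K)$ may change from line to line. We work with
\[ P(u,v)=(v,\,u+f(v)), \]
a 3-Lipschitz, area preserving homeomorphism satisfying $P^2=H$. The involution $\T(u,v)=(-v,-u)$ reverses time: $\T\circ P\circ\T=P^{-1}$.

The lines $u\in\frac12\mathbb{Z}$ and $v\in\frac12\mathbb{Z}$ cut $\tor$ into four open \emph{squares} $S_{\sigma,\tau}$ with centres $(\sigma/4,\tau/4)$, where $\sigma,\tau=\pm1$. A square is \emph{positive} or \emph{negative} according to the sign $e=\sigma\tau$. We give $S_{\sigma,\tau}$ the chart
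\[ (u,v)=\tfrac14(\sigma+x,\ \tau+\sigma y),\qquad (x,y)\in(-1,1)^2, \]
and write its points as $(x,y;e)$. We also allow the opposite chart $(-x,-y)$. The formula below is odd, so we may switch between the two at any time.

\begin{lemma}\label{lemma:normal}
Let $w=2y+ex$. Up to the choice of chart,
\begin{equation}\label{eq:normal}
P(x,y;e)=\begin{cases}(y,\,w;\,-e)&\text{if }|w|<1\quad\text{(the middle branch)},\\ (y,\,w\mp2;\,e)&\text{if }\pm w>1\quad\text{(the outer branches)}.\end{cases}
\end{equation}
The middle branch maps into $S_{\tau,-\sigma}$ and the outer branches map into $S_{\tau,\sigma}$.
\end{lemma}

\begin{proof}
We have $4f(v)=2+2ey$, so modulo 4
\[ 4(u+f(v))\equiv-\sigma+ew\equiv\sigma+e(w\mp2). \]
Thus the image lies in the stated square and has coordinates $\sigma(y,w)$ or $\sigma(y,w\mp2)$ there.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.5]
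\draw (-1,-1) rectangle (1,1);
\draw[dashed] (-1,1)--(1,0) (-1,0)--(1,-1);
\draw[very thick,blue] (-0.8,-1)--(0.1,1);
\draw[very thick,red] (-0.2,-1)--(0.25,-0.5);
\node at (0,-1.25) {$e=+1$};
\begin{scope}[xshift=3cm]
\draw (-1,-1) rectangle (1,1);
\draw[dashed] (-1,0)--(1,1) (-1,-1)--(1,0);
\draw[very thick] (-1,0)--(0,1) (0,-1)--(1,0);
\node at (0,-1.25) {$e=-1$};
\end{scope}
\end{tikzpicture}
\caption{The branches of (\ref{eq:normal}), separated by dashed lines. Left: a crossing (blue) and a cap (red), defined in section \ref{sec:growth}. Right: the periodic segments $|y-x|=1$.}
\end{figure}

We ignore points whose orbits meet the boundary of a square; they form a null set. Consider an orbit starting at $(x_{-1},x_0)$ in a negative square, with later positions $(x_{i-1},x_i)$. Its \emph{exit time} $j\ge1$ is the first time it lies in a positive square. For $1\le i<j$ it uses an outer branch, so $x_i-x_{i-1}=x_{i-1}-x_{i-2}\pm2$. These differences lie in $(-2,2)$. If $j\ge2$, they therefore alternate between $\delta-1$ and $\delta+1$ for some $|\delta|<1$, and
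\begin{equation}\label{eq:run}
x_i=x_{i-2}+2\delta\qquad(1\le i<j).
\end{equation}
Let $E_m$ be the set of $z$ for which $z,Pz,\dots,P^{m-1}z$ all lie in negative squares. For $m\ge2$, (\ref{eq:run}) gives $|\delta|\le1/\lfloor m/2\rfloor$ on $E_m$. Since $|x_0-x_{-1}|=1\pm\delta$, it follows that
\begin{equation}\label{eq:tail}
\mu(E_m)\le C/m.
\end{equation}

\section{Hyperbolicity}\label{sec:hyp}

Call a vector $(a,b)$ \emph{unstable} if $|b|\ge|a|$ and \emph{stable} if $|a|\ge|b|$. These notions are the same in the charts as on the torus, and $\T$ exchanges them. By (\ref{eq:normal}), $DP$ acts in the charts as
\begin{equation}\label{eq:DP}
(a,b)\mapsto(b,\,2b+ea).
\end{equation}
So an unstable vector is never shortened, and its image has gradient in $[1,3]$ in the chart. For any vector $\xi$, write $DP^k\xi=(\xi_k,\xi_{k+1})$ in torus coordinates. Then $\xi_{k+1}-\xi_{k-1}=\pm2\xi_k$, and hence \emph{the sequence $|\xi_k|$ is convex}.

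\begin{lemma}\label{lemma:exp}
Let $K,N\ge1$ be integers. For $z$ outside a set of measure $C(K)/N$:
\begin{enumerate}[(a)]
\item $\|DP^N_z\xi\|\ge N^K\|\xi\|$ whenever $\xi$ is unstable;
\item $\|DP^N_z\xi\|\le N^{-K}\|\xi\|$ whenever $DP^N_z\xi$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Let $m=\lfloor N/(2K+2)\rfloor$ and $B=\bigcup_{j=0}^KP^{-(2jm+1)}E_m$, so that $\mu(B)\le C(K)/N$ by (\ref{eq:tail}). Take $z\notin B$ and $\xi$ unstable. The sequence $\ell_k=\|DP_z^k\xi\|=|\xi_{k+1}|$ is non-decreasing and convex. For each $0\le j\le K$ there is a time $k\in(2jm,2jm+m]$ at which the orbit is in a positive square. The vector has positive gradient in the chart at that time, so $\ell_{k+1}\ge2\ell_k$, and convexity gives $\ell_{k+m}\ge m\ell_k$. Hence $\ell_{(2j+2)m}\ge m\ell_{2jm}$ and $\ell_N\ge m^{K+1}\ell_0\ge N^K\ell_0$. This is (a). By time reversal, (b) holds outside $P^{-N}\T B$.
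\end{proof}

We use finite time substitutes for local manifolds. An \emph{$M$-cell} is a component of the set of $z$ for which $z,Pz,\dots,P^{M-1}z$ all lie in open squares. By induction on $M$, the $M$-cells are finitely many convex polygons and $P^M$ is affine on each. Let $\gamma^s_M(z)$ be the maximal segment through $z$ in its $M$-cell whose image under $P^M$ is horizontal. Each cell is partitioned into parallel segments of this kind. Put $\gamma^u_M(z)=\T\gamma^s_M(\T z)$.

If $\xi$ is tangent to $\gamma_M^s(z)$ then $\xi_{M+1}=0$. By convexity $|\xi_k|$ is non-increasing for $k\le M+1$, so $DP^k\xi$ is stable for every $k\le M$.

\begin{lemma}\label{lemma:local}
Let $M\ge1$ and $n\ge4$.
\begin{enumerate}[(a)]
\item Outside a set of measure $C(K)/M$ we have $|P^M\gamma^s_M(z)|\le M^{-K}$.
\item Outside a set of measure $C/n$, with $C$ independent of $M$, the segment $\gamma^s_M(z)$ extends further than $n^{-3}$ on both sides of $z$, and its gradient has modulus at most $1-1/(2n)$.
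\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate from Lemma \ref{lemma:exp}(b). For (b), let $\xi$ be a tangent vector with $|\xi_0|=1$. Remove the exceptional sets of Lemma \ref{lemma:exp} for $K=2$ and $N=n,2n,4n,\dots$, which have total measure $C/n$. Monotonicity of $|\xi_k|$ then gives $|\xi_k|\le4k^{-2}$ for $n\le k\le M$, and so
\[ |\xi_k|\le n^2(k+1)^{-2}\qquad(0\le k\le M). \]
Write $P^kz=(u_k,u_{k+1})$. Remove also those $z$ for which $\mathrm{dist}(u_k,\frac12\mathbb{Z})\le n^{-1}(k+1)^{-2}$ for some $k\ge0$. By invariance of $\mu$ this again costs $C/n$. Now move $z$ by at most $n^{-3}$ in the direction $\pm\xi$. By induction on $k\le M$, the coordinate $u_k$ moves by at most $n^{-1}(k+1)^{-2}$ and does not reach $\frac12\mathbb{Z}$. The point therefore stays in its cell. Finally, $|\xi_k|\le1/2$ for $k=\min(n,M+1)$, so convexity gives $|\xi_1|\le1-1/(2n)$.
\end{proof}

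\section{Growth of unstable segments}\label{sec:growth}

\begin{definition}
An \emph{unstable segment} is an open line segment which lies in one square and has an unstable direction. It is \emph{increasing} if its gradient in the chart lies in $[1,3]$. A \emph{crossing} is an increasing segment joining the bottom of its square to the top. A \emph{cap of size} $s\in(0,1]$ is a segment in a positive square which, in one of the two charts, joins $(-\bar s,-1)$ to $(s,2s-1)$ for some $0\le\bar s\le s$. We say that $W$ \emph{produces} $V$ at time $t$ if $P^t$ maps a subsegment of $W$ affinely onto $V$.
\end{definition}

Under iteration an unstable segment is cut into increasing segments. The cut points are countable and we disregard them. The aim of this section is the following.

\begin{prop}\label{prop:growth}
There is an absolute constant $c_1>0$ with the following property. For every $K$ and all large $N$ there is a set $B$ with $\mu(B)\le C(K)/N$ such that each unstable segment $W$ satisfying
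\[ |W|\ge N^{-K},\qquad|W\cap B|\le|W|/2 \]
contains disjoint subsegments of total length at least $c_1|W|$, each mapped affinely onto a crossing at some time $t\le N$.
\end{prop}

We will see that repeated cutting turns a short segment into crossings and caps. Small caps lie next to the ends of the periodic segments and must then be followed until they escape.

\subsection{Crossings and caps}

\begin{lemma}\label{lemma:cross}
At each time $m\ge15$, any crossing produces a crossing of every square.
\end{lemma}

\begin{proof}
Let the crossing join $(x^-,-1)$ to $(x^+,1)$, so $x^-<x^+$. Along it $w$ runs from $-2+ex^-\le-1$ to $2+ex^+\ge1$, so the middle branch produces a crossing at time 1. This branch permutes the four squares cyclically.

If the square is $S_{\sigma,\sigma}$, choose the chart in which $x^+>0$. The part with $w>1$ is mapped to a segment in the same square, joining $y=-1$ to $(1,x^+)$. Along this image $w$ runs from at most $-1$ to $2x^++1>1$. So a crossing of the next square $S_{\sigma,-\sigma}$ is produced at time 2, as well as at time 1. We can thus go round the cycle in either 4 or 5 steps, and every integer from 12 onwards is a sum of fours and fives.
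\end{proof}

Let $V$ be an increasing segment in a negative square. Its \emph{pieces} are the maximal open subsegments whose points have the same finite exit time and follow the same branches until then. A piece is \emph{inner} if it shares no endpoint with $V$. All but at most two pieces are inner.

\begin{lemma}\label{lemma:inner}
An inner piece with exit time $j$ is mapped by $P^j$ onto a crossing if $j=1$, and onto a cap if $j\ge2$. The size of the cap is the maximum of $|\delta|$ over the closed piece, attained at the end where $|x_{j-2}|=1$.
\end{lemma}

\begin{proof}
On the piece, $x_{-1},\dots,x_j$ are affine functions which increase together. As the piece is inner, some $x_i$ with $1\le i\le j$ equals $-1$ at its lower end, and some such $x_i$ equals $1$ at its upper end. This settles the case $j=1$.

For $j\ge2$, choose the chart in which $x_{j-1}=x_{j-2}+\delta-1$. The last step uses the middle branch, so
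\[ x_j=x_{j-1}+\delta-1=x_{j-2}+2\delta-2. \]
Since $x_j>-1$ and $x_{j-2}<1$ on the piece, $\delta>0$ there. With (\ref{eq:run}), this shows that on the closed piece
\[ x_i\ge\min(x_{-1},x_0)>-1\quad(i<j),\qquad x_i\le x_{j-2}\quad(i\le j). \]
Therefore $x_j=-1$ at the lower end and $x_{j-2}=1$ at the upper end. The images $(x_{j-1},x_j)$ of these ends are $(-\delta,-1)$ and $(\delta,2\delta-1)$, each with its own value of $\delta$. Finally $\delta=1+x_j-x_{j-1}$ is non-decreasing along the piece, because the image has gradient at least 1.
\end{proof}

\subsection{Escape from the periodic segments}

The next lemma follows a cap through one excursion. Put $s_*=10^{-4}$.

\begin{lemma}\label{lemma:lap}
Let $V$ be a cap of size $s$, and let $\Prob$ be normalised length on $V$.
\begin{enumerate}[(a)]
\item If $s\ge1/6$, then $V$ produces a crossing at time 2.
\item If $s<1/6$, then $V$ produces a cap of some size $s'\ge2s$ at a time at most $7/s'$.
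\item If $s\le s_*$, then $V$ can be divided into subsegments, each labelled by a number $s'\in[0,7s]$, such that those with $s'>0$ are mapped affinely onto caps of size $s'$ at times at most $7/s'$, and
\[ \Prob(s'=0)\le112s,\qquad\Prob(0<s'\le\lambda s)\le\lambda/5\quad\text{for all }\lambda>0. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Write the points of $V$ as $(x,r-1)$, where $x=-\bar s+(s+\bar s)p$ and $r=2sp$ for $0<p<1$. Provided $x+2r<1$, the first step is
\[ (x,\,r-1;+)\mapsto(r-1,\,x+2r;+), \]
and at the new point $w=2x+5r-1$. At $p=0$ this value is at most $-1$. If $s\ge1/6$, it is at least 1 at the point where $x+2r=\min(5s,1)$. This proves (a).

Now let $s<1/6$. By (\ref{eq:normal}) the orbit continues with
\[ (x+2r,\ 2x+5r-1;-)\qquad\text{if }2x+5r>0, \]
and, if $2x+5r<0$, with
\[ (x+2r,\ 2x+5r+1;+)\mapsto(2x+5r+1,\ 5x+12r;+)\mapsto(5x+12r,\ 12x+29r+1;-). \]
The branches in the last line are the correct ones because $x>-1/6$ and $12x+29r<6(2x+5r)<0$. After a change of chart in the second case, both parts of $V$ arrive in a negative square in the form $(x_{-1},x_0)=(\beta-\delta,\ \beta-1)$, where respectively
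\[ (\beta,\delta)=(2x+5r,\ x+3r),\qquad(\beta,\delta)=-(12x+29r,\ 7x+17r). \]
On each part $\beta$ and $\delta$ are affine in $p$ and vary in the same direction, and
\begin{equation}\label{eq:betadelta}
0<\beta<2\delta\le14s,\qquad\left|\frac{\mathrm{d}\delta}{\mathrm{d}p}\right|\ge7s\ \text{ on the first part},\qquad\left|\frac{\mathrm{d}\delta}{\mathrm{d}p}\right|\ge41s\ \text{ on the second}.
\end{equation}
If $\beta+\delta<1$, then (\ref{eq:normal}) gives $x_i=\beta+i\delta$ for odd $i$ and $x_i=\beta+i\delta-1$ for even $i$, until exit occurs at the first odd $i$ with $\beta+i\delta>1$. So for odd $i\ge3$ the points of either part satisfying
\begin{equation}\label{eq:piece}
\beta+(i-2)\delta<1<\beta+i\delta,
\end{equation}
if there are any, form a piece with exit time $i$. If the piece is inner, Lemma \ref{lemma:inner} shows that it becomes a cap. The size $s'$ of this cap is the largest value of $\delta$ on the piece, taken where $\beta+(i-2)\delta=1$. By (\ref{eq:betadelta}),
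\[ 1/i\le s'\le1/(i-2), \]
and the total time taken is at most $4+i\le7/s'$.

For (b), use the first part and let $i\ge3$ be the largest odd integer not exceeding $1/(2s)$. At the lower end $\beta=0$ and $\delta=r/2\le s$, so $\beta+i\delta\le1/2$. At the upper end $\beta+(i-2)\delta=(7i-2)s>(7i-2)/(2i+4)>1$. Hence (\ref{eq:piece}) defines an inner piece, with $s'\ge1/i\ge2s$.

For (c), note that $\beta+\delta<1$ everywhere, so every piece has the form (\ref{eq:piece}). Label inner pieces by the sizes of their caps, and the at most four other pieces by $s'=0$. On a piece we have $1<(i+2)\delta\le14is$. So $\beta+i\delta$ has derivative of modulus at least $7is>1/2$ in $p$, while staying in $(1,1+14s)$. Each piece therefore has probability at most $28s$, which gives the first bound. Since $s'\ge\delta$ on inner pieces, (\ref{eq:betadelta}) gives
\[ \Prob(0<s'\le\lambda s)\le\Prob(\delta\le\lambda s)\le\frac\lambda7+\frac\lambda{41}\le\frac\lambda5.\qedhere \]
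\end{proof}

\begin{lemma}\label{lemma:escape}
There are absolute constants $c_0,\kappa>0$ such that a proportion at least $c_0$ of any cap of size $s$ consists of disjoint subsegments, each mapped affinely onto a crossing at a time at most $\kappa/s$.
\end{lemma}

\begin{proof}
By parts (a) and (b) of Lemma \ref{lemma:lap}, a cap of size at least $s_*$ produces a crossing within some absolute time $t_*$. As $P$ is 3-Lipschitz, the subsegment involved makes up at least $3^{-t_*}$ of the cap.

For $s<s_*$, choose a uniformly distributed point of the cap and apply part (c) repeatedly. This gives labels $s_0=s,s_1,s_2,\dots$, which we stop at the first index $J$ with $s_J=0$ or $s_J\ge s_*$. The maps involved are affine, so given the subsegments chosen in the first $j<J$ steps, the point is uniform on the current cap. Writing $\E_j$ for the corresponding conditional expectation, we have
\begin{align*}
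\E_j\,s_{j+1}&\ge s_j\int_0^5\left(1-\frac\lambda5-112s_j\right)\mathrm{d}\lambda\ge2s_j,\\
\E_j\left(s_{j+1}^{-1/2};\ s_{j+1}>0\right)&\le s_j^{-1/2}\int_0^\infty\min\left(1,\frac1{5\lambda^2}\right)\mathrm{d}\lambda=\frac2{\sqrt5}\,s_j^{-1/2}.
\end{align*}
The first inequality says that $s_j\le\E_j(s_{j+1}-s_j)$. No label exceeds $7s_*$, so telescoping gives $\E\sum_{j<J}s_j\le7s_*$. The probability of stopping at the label 0 is thus at most $112\cdot7s_*<1/4$.

Let $\Sigma$ be the sum of $s_j^{-1/2}$ over the non-zero labels. The second inequality gives $\E\,\Sigma\le10s^{-1/2}$. So $J$ is almost surely finite, and $\Sigma\le40s^{-1/2}$ with probability at least $3/4$. Hence, with probability at least $1/2$, the point reaches a cap of size at least $s_*$ within time $7\sum_js_j^{-1}\le7\Sigma^2\le11200/s$. Take $c_0=3^{-t_*}/2$ and $\kappa=11200+t_*$.
\end{proof}

\subsection{Growth lemma}

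\begin{proof}[Proof of Proposition \ref{prop:growth}]
We follow $W$ forwards, \emph{retiring} certain subsegments when they become crossings or caps, and arrange the rest into trees. The image $P(W)$ consists of at most three increasing segments. Follow those in negative squares until they exit, and retire their inner pieces by Lemma \ref{lemma:inner}. At most six segments remain, all in positive squares. These are the roots.

Given a node $V$, follow its points until their first return to a positive square, at time $R\ge1$. If $V$ meets both outer branches, its middle part becomes a crossing and is retired, leaving two children with $R=1$. Otherwise there is at most one child with $R=1$. The middle part then enters a negative square, where we retire the inner pieces and are left with at most two more children. These have $R\ge2$, and not both have $R=2$, since the points with $R=2$ form an interval.

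Let $(a,b)$ be the direction of $V$, with $a\ge b/3>0$. The first step takes it to $(b,2b+a)$. By (\ref{eq:DP}), each further step before the return adds $a+b$ to the second component. A child is therefore stretched by the factor $1+R(a+b)/b\ge1+4R/3$. The reciprocals of these factors sum over the children of $V$ to at most
\[ \frac37+\frac37<1\qquad\text{or}\qquad\frac37+\frac3{11}+\frac15<1. \]
Fix $q\in(0,1)$ for which both inequalities survive raising each term to the power $q$. Every node is the affine image of a subsegment of $W$, stretched by some total factor $\Lambda\ge1$. Give it the weight $\Lambda^{-q}$. The children of a node together weigh no more than the node itself, so
\begin{equation}\label{eq:kraft}
\sum\Lambda^{-q}\le6
\end{equation}
over any finite family of nodes coming from disjoint subsegments of $W$.

Choose an integer $L\ge(K+1)/(1-q)$ and let $N'=\lfloor N/4\rfloor$. Let $B$ consist of the points $z$ for which one of the following holds:
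\begin{enumerate}[label={(B\arabic*)}]
\item $z$ is exceptional in Lemma \ref{lemma:exp} for the exponent $L$ and the time $N'$;
\item $P^{N'}z\in E_{N'}$;
\item for some $t\le N$, the point $P^tz$ lies in a positive square within chart distance $4\kappa/N$ of $\pm(0,-1)$.
\end{enumerate}
The last condition holds on a set of measure $\mathcal{O}(N\cdot N^{-2})$, so $\mu(B)\le C(K)/N$.

For $z\in W\setminus B$, let $t(z)$ be the first time $t\ge N'$ at which the orbit is in a positive square. By (B2), $t(z)\le N/2$. If $z$ has not been retired by then, its image lies in a node with $\Lambda\ge(N')^L$, by (B1). Distinct nodes arising in this way come from disjoint subsegments of $W$. By (\ref{eq:kraft}), the total length of these subsegments is at most
\[ \sum\Lambda^{-1}\le6\,(N')^{-L(1-q)}\le|W|/4 \]
for large $N$. So the subsegments which meet $W\setminus B$ and are retired by time $N/2$ have total length at least $|W|/4$. Each becomes a crossing or a cap. A cap of size $s$ lies within chart distance $2s$ of $\pm(0,-1)$, so (B3) shows that these caps have $s\ge2\kappa/N$. Lemma \ref{lemma:escape} now gives the result with $c_1=c_0/4$.
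\end{proof}

\section{Decay of correlations for the OTM}\label{sec:decay}

Fix $\alpha\in(0,1]$, an integer $K\ge\max(7,1/\alpha)$ and a number $\theta\in(0,1)$ to be chosen later. Throughout this section $n$ is large. How large, and the constants in $\mathcal{O}(\cdot)$, depend only on $K$ and $\theta$. Let $A_ng(z)$ be the average of $g$ over the box $z+[-\frac12n^{-5},\frac12n^{-5}]^2$. The operator $A_n$ is symmetric and preserves integrals.

A continuous function $\phi:\tor\to[-1,1]$ is \emph{$n$-regular} if $|\phi(z)-\phi(z')|\le1/n$ whenever $\mathrm{dist}(z,z')\le n^{-K}$. Lemma \ref{lemma:local}(a), applied with the exponent $K+1$, gives:
\begin{enumerate}[label={($\dagger$)}]
\item If $\phi$ is $n$-regular and $M\ge\theta n/3$, then outside a set of measure $\mathcal{O}(1/n)$ the function $\phi\circ P^M$ varies by at most $1/n$ on $\gamma_M^s(z)$. By time reversal the same holds for $\phi\circ P^{-M}$ on $\gamma^u_M(z)$.
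\end{enumerate}

\subsection{Smoothing}

\begin{lemma}\label{lemma:smooth}
Let $\phi,\psi$ be $n$-regular and $M,M'\ge\theta n$. Then $h=\phi\circ P^M$ and $g=\psi\circ P^{-M'}$ satisfy
\[ \int gh\d\mu=\int(A_ng)(A_nh)\d\mu+\mathcal{O}(1/n). \]
\end{lemma}

\begin{proof}
The integral on the right is an average of $\int g(z+\zeta)h(z)\d\mu(z)$ over vectors $\|\zeta\|\le n^{-5}$, so it suffices to treat one such $\zeta$. Abbreviate $\gamma^s=\gamma^s_M$ and $\gamma^u=\gamma^u_{M'}$. Let $Y$ be the set of $z$ at which ($\dagger$) holds for $h$ and $g$, and Lemma \ref{lemma:local}(b) holds for $\gamma^s$ and (in its time reversed form) for $\gamma^u$. Then $\mu(Y)=1-\mathcal{O}(1/n)$.

For $z\in Y$, split $\zeta=\zeta^s+\zeta^u$ along the directions of $\gamma^s(z)$ and $\gamma^u(z)$. The bound on the gradients gives $\|\zeta^s\|,\|\zeta^u\|\le4n\|\zeta\|\le n^{-3}$. Thus $\Theta(z)=z-\zeta^s$ satisfies
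\[ \Theta(z)\in\gamma^s(z),\qquad\Theta(z)+\zeta=z+\zeta^u\in\gamma^u(z). \]
In particular $z$ is the unique common point of $\gamma^s(\Theta(z))$ and $\gamma^u(\Theta(z)+\zeta)$, two non-parallel segments in one square. So $\Theta$ is injective on $Y$. It is also a piecewise translation, because the two directions take only finitely many values. It therefore maps $Y$ onto $\Theta(Y)$ preserving measure, and
\[ \int g(z+\zeta)h(z)\d\mu=\int_Yg(z+\zeta^u)\,h(z-\zeta^s)\d\mu+\mathcal{O}(1/n)=\int gh\d\mu+\mathcal{O}(1/n), \]
where the last step uses ($\dagger$).
\end{proof}

\subsection{A lower bound on averages}

\begin{lemma}\label{lemma:lower}
There is an absolute constant $c\in(0,1)$ with the following property. If $\phi\ge0$ is $n$-regular, $\int\phi\d\mu\ge1/2$ and $\theta n\le N\le n$, then $A_n(\phi\circ P^N)\ge c$ outside a set of measure $\mathcal{O}(1/n)$.
\end{lemma}

\begin{proof}
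We first show that, for an absolute constant $c_2>0$,
\begin{enumerate}[label={($\ddagger$)}]
\item the mean of $\phi\circ P^{N-t}$ over any crossing $V$ is at least $c_2$ whenever $0\le t\le N/2$.
\end{enumerate}
Let $n_0$ be a large absolute constant, and let $B_0$ be the set given by Proposition \ref{prop:growth} for the exponent 3 and the time $n_0$. Put $m=n_0+15$, $M=N-t-m$ and $h=\phi\circ P^M$. Call a segment $\gamma=\gamma_M^s(z)$ \emph{good} if
\[ |\gamma|\ge n_0^{-3},\qquad|\gamma\cap\T B_0|\le|\gamma|/2,\qquad h\text{ varies by at most }1/n\text{ on }\gamma. \]
These conditions fail on sets of measure at most $C/n_0$, $2\mu(B_0)$ and $\mathcal{O}(1/n)$, by Lemma \ref{lemma:local}(b), Fubini's theorem in each cell, and ($\dagger$) respectively. We can therefore fix $n_0$ so that the union $\mathcal{G}$ of the good segments has measure at least $7/8$ for large $n$. Let $\underline h(z)$ be the infimum of $h$ over $\gamma^s_M(z)$. Then
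\[ \int_{\mathcal{G}}\underline h\d\mu\ge\frac12-\frac18-\frac1n\ge\frac14. \]

If $\gamma$ is good, Proposition \ref{prop:growth} and Lemma \ref{lemma:cross} show that the unstable segment $\T\gamma$ produces a crossing of every square at time $m$. So $P^{-m}\gamma=\T P^m\T\gamma$ contains a segment joining the left and right sides of the square containing $V$. The closure of this segment meets $\overline V$. In other words, the polygonal curve $\Gamma=P^m\overline V$ meets the closure of every good segment.

On an $M$-cell $Z$, let $U$ be an affine function with unit Euclidean gradient whose level sets are the segments $\gamma^s_M$. These have Euclidean length less than 1, and $\underline h$ is a function of $U$. With $\mathrm{d}\ell$ denoting Euclidean arc length,
\[ \int_{\mathcal{G}\cap Z}\underline h\d\mu\le\int_{U(\mathcal{G}\cap Z)}\underline h\d U\le\int_{\Gamma\cap\overline Z}h\d\ell. \]
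The second inequality holds because $U$ is 1-Lipschitz and takes each value in $U(\mathcal{G}\cap Z)$ at a point of $\Gamma\cap\overline Z$, where $h$ is at least the corresponding value of $\underline h$. Only finitely many points lie in more than two closed cells, so summing over $Z$ gives $\int_\Gamma h\d\ell\ge1/8$. Since $P^m$ is $3^m$-Lipschitz and $|V|=1/2$, claim ($\ddagger$) follows with $c_2=3^{-m}/8$.

Now let $B$ be the set given by Proposition \ref{prop:growth} for the exponent 6 and the time $\lfloor N/2\rfloor$. By Markov's inequality, for $z$ outside a set of measure $\mathcal{O}(1/n)$ the box centred at $z$ lies in one square and $A_n\mathbf{1}_B(z)\le1/4$. At least half of the vertical segments $W$ making up such a box satisfy $|W\cap B|\le|W|/2$, and their length is $n^{-5}\ge\lfloor N/2\rfloor^{-6}$. A proportion $c_1$ of each of them is mapped affinely onto crossings at times $t\le N/2$. By ($\ddagger$), $A_n(\phi\circ P^N)(z)\ge c_1c_2/2$, and we take this number for $c$.
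\end{proof}

\subsection{Decay of correlations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\theta=c/4$. We may assume that $\varphi,\psi$ are real, $\|\varphi\|_\alpha,\|\psi\|_\alpha\le1$ and $\int\psi\d\mu=0$. Both observables are then $n$-regular for every $n$. Define
\[ g_n=A_n(\psi\circ P^{-n}),\qquad a_n=\int|g_n|\d\mu, \]
so that $|g_n|\le1$ and $\int g_n\d\mu=0$. Since $H=P^2$, Lemma \ref{lemma:smooth} gives
\[ |C_n(\varphi,\psi)|=\left|\int(\varphi\circ P^n)(\psi\circ P^{-n})\d\mu\right|\le a_n+\mathcal{O}(1/n). \]
It remains to show that $a_n=\mathcal{O}(1/n)$.

Let $\theta n\le N\le n$, and let $\phi$ be the result of applying $A_{n+N}$ to the indicator function of $\{g_{n+N}>0\}$. It takes values in $[0,1]$ and has Lipschitz constant at most $2(2n)^5$, so it is $n$-regular. As $g_{n+N}$ has mean zero,
\[ a_{n+N}=2\left|\int\phi\cdot(\psi\circ P^{-n-N})\d\mu\right|=2\left|\int(\phi\circ P^N)(\psi\circ P^{-n})\d\mu\right|. \]
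This is unchanged on replacing $\phi$ by $1-\phi$, so we may assume that $\int\phi\d\mu\ge1/2$. By Lemma \ref{lemma:lower}, $A_n(\phi\circ P^N)$ then lies in $[c,1]$ outside a set of measure $\mathcal{O}(1/n)$. Applying Lemma \ref{lemma:smooth} and subtracting the midpoint of this interval,
\[ a_{n+N}=2\left|\int\left(A_n(\phi\circ P^N)-\frac{1+c}2\right)g_n\d\mu\right|+\mathcal{O}(1/n)\le(1-c)\,a_n+\mathcal{O}(1/n), \]
which is (\ref{eq:rec}).

Given a large integer $k$, put $N=\lceil\theta k\rceil\le ck/2$ and $n=k-N\ge(1-c/2)k$. Then $\theta n\le N\le n$, and (\ref{eq:rec}) gives
\[ k\,a_k\le\frac{1-c}{1-c/2}\;n\,a_n+C. \]
The coefficient is less than 1, $n<k$, and $a_k\le1$ for all $k$. By induction $k\,a_k$ is bounded, by a constant depending only on $\alpha$.
\end{proof}

\section{Final remarks}\label{sec:final}

The rate in Theorem \ref{thm:main} originates in (\ref{eq:tail}). A bounded number of long excursions already stretches a vector by any fixed power of $n$, so Lemma \ref{lemma:exp} uses that bound only a bounded number of times. Errors made at earlier times are larger than $1/n$, but (\ref{eq:rec}) damps them. This is why no logarithm appears.

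Piecewise linearity enters twice in an essential way. It removes all distortion from section \ref{sec:growth}, and it makes the map $\Theta$ of Lemma \ref{lemma:smooth} a piecewise translation, which takes the place of absolute continuity of the invariant foliations.

Mixing of $H$, and hence ergodicity, follows from Theorem \ref{thm:main} because H\"older functions are dense in $L^2$. The Bernoulli property and exponential mixing for a return map, which serve as intermediate steps in \cite{MSW23}, are neither used nor reproved here.

\end{document}
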